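\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ci}{C^{\infty}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\p}{\partial}
\newcommand{\ze}{\varepsilon}
\newcommand{\zG}{\Gamma}
\newcommand{\ol}{\overline}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{\bf On the comparison of Lie $n$-algebroids and NQ-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonavolont\`a and Poncin proved that split Lie $n$-algebroids and their
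morphisms over arbitrary base maps, both defined by brackets and anchors,
correspond to split NQ-manifolds and NQ-morphisms. We give a short proof, with
all signs. The brackets are evaluated on a single section of degree zero with
coefficients in an auxiliary algebra. The statement on objects then follows
from the product rule, and the statement on morphisms from the chain rule.
\end{abstract}

{\small\noindent{\bf Keywords:} Lie $n$-algebroids, NQ-manifolds, morphisms,
Chevalley--Eilenberg differential, polarization.}

\tableofcontents

\section{Introduction}

\subsection{Background}

Vaintrob \cite{Vai97} observed that a Lie algebroid is a vector bundle with a
differential on its algebra of forms. In this language, the morphisms of
Higgins and Mackenzie \cite{HM90} are the bundle maps whose pullback commutes
with the differentials; see also \cite{BKS05}. Sheng and Zhu \cite{SZ11}
defined split Lie $n$-algebroids by brackets and an anchor, and Bonavolont\`a
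and Poncin \cite{BP13} extended both statements to them. Their Theorem~2
compares objects, and their Theorem~3 compares morphisms over different bases.
The proofs use symmetric coalgebras, Voronov's theorem on higher derived
brackets \cite{Vor05}, and expansions into shuffle sums, in which the anchor
terms are matched case by case.

Other proofs exist for objects, in the wider setting of homotopy Lie--Rinehart
algebras. Vitagliano \cite[Section 2]{Vit13} identifies the Lie algebra of
multiderivations with that of derivations of forms; compatibility with the
brackets is a computation left to the reader. Huebschmann \cite{Hue13} uses
coalgebras and twisting cochains. For morphisms, later authors often take
compatibility with the differentials as the definition
\cite{LLS20,Pis24,CJ26}, so that the comparison with brackets does not arise.
We know of no second proof of \cite[Theorem 3]{BP13} for general $n$ and
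general base maps.

\subsection{Results and organization}

We prove both comparison theorems in the generality of \cite{BP13}. The
argument needs no coalgebras, derived brackets or Lie algebras of
multiderivations. It never manipulates shuffle sums: these occur only when a
coefficient is read off at the end of a computation.

Section 2 describes multilinear maps by their values on points of degree zero.
This device is classical. It is the even rules principle \cite{DM99}, and it is
Voronov's way of encoding brackets in generating functions \cite{Vor05,Vor19}.

Section 3 compares objects, see {\bf Theorem \ref{ThObj}}. We borrow from
\cite{Hue13}, the closest earlier treatment, the decomposition of the
differential into two derivations of a larger algebra, the resulting expression
for its square, and the recovery of the brackets by duality. On points, these
take a few lines each. The compatibility of the anchor with the brackets, which
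is not an axiom here, follows in all arities at once from tensoriality.

Section 4 compares morphisms, see {\bf Theorem \ref{ThMor}}, and contains the
main simplification. The definition in \cite{BP13} involves a choice of
decompositions of sections along the base map. We observe that these choices
form one point of the space of sections of the target. The morphism condition
is then a coefficient of the single identity (\ref{Key}). This identity extends
the familiar description of Lie infinity morphisms as Maurer--Cartan elements,
and the computation for Lie algebroids in \cite{BKS05}. The description of
base-preserving morphisms and the equivalence of categories follow, see
{\bf Corollaries \ref{CorBase} and \ref{CorEq}}.

\section{Functions on N-manifolds}

\subsection{Polynomial maps of graded vector spaces}

Vector spaces are real and $\mathbb Z$-graded, $|v|$ is the degree of $v$, and
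$\otimes$ is taken over $\R$. Algebras and their morphisms are unital. Let $B$
be a graded commutative algebra. We write $vb$ for $v\otimes b\in V\otimes B$,
set $bv=(-1)^{|b||v|}vb$, and extend multilinear maps by the Koszul rule:
$$c(v_1b_1,\dots,v_rb_r)=(-1)^{\sum_{i<j}|b_i||v_j|}\,
c(v_1,\dots,v_r)\,b_1\cdots b_r\;.$$
This extension respects composition and graded symmetry. If
$v_2b_2,\dots,v_rb_r$ have degree $0$, the sign is the one that reverses the
order of the $b_i$, so that
\begin{equation}\label{NoSign}
c(v_1b_1,\dots,v_rb_r)=c(v_1,\dots,v_r)\,b_r\cdots b_1\;.
\end{equation}

\begin{defi}
A \emph{point} of $V$ is an element $X$ of degree $0$ of $V\otimes B$, for some
$B$. A \emph{polynomial map} $p:V\to W$ of degree $|p|$ is a finite family of
graded symmetric multilinear maps $p_r:V^{\times r}\to W$, $r\ge0$, of degree
$|p|$, called its \emph{coefficients}. Its \emph{value} at $X$ is
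$$p(X)=\sum_r\frac1{r!}\,p_r(X,\dots,X)\in W\otimes B\;.$$
\end{defi}

Let $X_1,\dots,X_t\in V$ be homogeneous and let $T=\{1,\dots,t\}$. For
$I\subset T$, let $X_I$ be the list of the $X_i$, $i\in I$, in increasing
order. Square brackets denote the coefficient of the appropriate arity, as in
$p[X_T]=p_t(X_1,\dots,X_t)$. An ordered partition $T=I_1\sqcup\dots\sqcup I_r$
is the same as a shuffle. We write $\ze(I_1,\dots,I_r)$ for the Koszul sign of
the passage from $X_T$ to $(X_{I_1},\dots,X_{I_r})$.

Take graded commuting variables $\tau_i$ of degree $-|X_i|$, subject to
$\tau_i^2=0$. Let $\tau_I$ be the product of the $\tau_i$, $i\in I$, in
\emph{decreasing} order. The $\tau_I$ form a basis of the algebra generated by
the $\tau_i$. Since $\tau_i$ and $X_i$ have the same parity,
\begin{equation}\label{Koszul}
\tau_{I_r}\cdots\tau_{I_1}=\ze(I_1,\dots,I_r)\,\tau_T
\end{equation}
for every ordered partition of $T$. We call $X=\sum_iX_i\tau_i$ the
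\emph{generic point} of $X_1,\dots,X_t$.

\begin{lem}\label{LemPol}
At the generic point, $p(X)=\sum_{I\subset T}p[X_I]\,\tau_I$. In particular, a
polynomial map is determined by its values.
\end{lem}

\begin{proof}
Expand $p_r(X,\dots,X)$. Terms with a repeated index vanish. The $r!$ orderings
of a set $I$ contribute equally, because the $X_i\tau_i$ have degree $0$. Now
apply (\ref{NoSign}).
\end{proof}

For any multilinear $c$, the expression $c(X,\dots,X)$ is unchanged by graded
symmetrization of $c$, and so defines a polynomial map. We may therefore
multiply and compose polynomial maps by operating on their values.

Fix a polynomial map $\ell:V\to V$ of degree $1$. The \emph{derivative of
$p:V\to W$ along $\ell$} is the polynomial map
$$(\p p)(X)=(-1)^{|p|}\sum_{r\ge1}\frac1{(r-1)!}\,p_r(\ell(X),X,\dots,X)\;.$$

\begin{lem}\label{LemDer}
Let $p,q$ be polynomial maps on $V$, let the dot be a bilinear pairing of
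degree $0$ of their targets, and let $\alpha$ be a homogeneous linear map on
the target of $p$. Then
\begin{gather}
\p(p\cdot q)=\p p\cdot q+(-1)^{|p|}p\cdot\p q\;,\qquad
\p(\alpha\circ p)=(-1)^{|\alpha|}\alpha\circ\p p\;,\qquad
\p\,\mathrm{id}_V=\ell\;,\label{Rules}\\
(\p p)[X_T]=(-1)^{|p|}\sum_{I\sqcup J=T}\ze(I,J)\,p\big[\ell[X_I],X_J\big]\;.
\label{CoefDer}
\end{gather}
\end{lem}

\begin{proof}
Adjoin to $B$ a variable $\theta$ of degree $-1$. Then $X+\theta\ell(X)$ is a
point and, as $\theta^2=0$,
$$p(X+\theta\ell(X))=p(X)+\theta\,(\p p)(X)\;.$$
Multiplying two such expansions gives the product rule. The other two rules are
immediate from the definition. At the generic point, expansion as in
Lemma~\ref{LemPol} gives
$(\p p)(X)=(-1)^{|p|}\sum_{I,J}p[\ell[X_I],X_J]\,\tau_J\tau_I$. Take the
coefficient of $\tau_T$, using (\ref{Koszul}).
\end{proof}

\subsection{Split N-manifolds}

Manifolds are Hausdorff and second countable, and vector bundles have finite
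rank. We use three textbook facts, see \cite{Nes03} and
\cite[Section 35]{KMS93}.
\begin{itemize}
\item[(F1)] Taking sections commutes with duals and with tensor products over
$\Ci(M)$. The $\Ci(M)$-multilinear maps of sections are the multilinear bundle
maps. The derivations of $\Ci(M)$ are the vector fields.
\item[(F2)] For a smooth map $\psi:M\to N$ and a vector bundle $F\to N$,
$$\zG(\psi^*F)=\zG(F)\otimes_{\Ci(N)}\Ci(M)
=\Hom_{\Ci(N)}(\zG(F^*),\Ci(M))\;.$$
\item[(F3)] Every algebra morphism $\Ci(N)\to\Ci(M)$ is the pullback by a
unique smooth map.
\end{itemize}

Let $E=\oplus_{i=1}^nE_{-i}$ be a graded vector bundle over $M$. The
\emph{split N-manifold} of $E$ has the function algebra $\cA_E=\zG(\odot E^*)$,
where $\odot$ denotes the graded symmetric algebra and $E_{-i}^*$ has degree
$i$. This algebra is generated by $\Ci(M)$ and $\zG(E^*)$. A \emph{split
NQ-manifold} of degree $n$ is a pair $(E,Q)$, where $Q$ is a derivation of
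$\cA_E$ of degree $1$ with $Q^2=0$.

Let $\cP_E$ be the graded commutative algebra of polynomial maps
$\zG(E)\to\Ci(M)$. Their coefficients are only required to be $\R$-multilinear.
By Lemma~\ref{LemPol}, the product of values is the usual graded symmetric
product of forms. Hence, by (F1), \emph{$\cA_E$ is the subalgebra of $\cP_E$ of
maps with $\Ci(M)$-multilinear coefficients}. In particular, for
$\omega\in\cA_E$ and $x\in M$, the value $\omega(X)_x\in B$ depends only on
$X_x\in E_x\otimes B$.

A general \emph{N-manifold} of degree $n$ is a manifold $M$ with a sheaf $\cA$
of graded commutative algebras, such that $\cA^0=\Ci_M$ and $\cA$ is locally
isomorphic to $\Ci_M\otimes\odot W$, for a finite-dimensional space $W$ in
degrees $1,\dots,n$. The next statement and its proof are standard; compare
\cite[Theorem 1]{BP13}. We need it only for Corollary~\ref{CorEq}.

\begin{prop}\label{PropSplit}
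Every N-manifold of degree $n$ is isomorphic to a split one.
\end{prop}

\begin{proof}
Let $\cI=\cA^{>0}$. The classes of local generators are frames of $\cI/\cI^2$,
so this is the sheaf of sections of a graded bundle $E^*$. A partition of unity
glues local splittings of $\cI\to\cI/\cI^2$ into a $\Ci_M$-linear splitting of
degree $0$. It extends to a morphism of sheaves of algebras
$\zG(\odot E^*)\to\cA$. Local generators show that the induced maps
$\zG(\odot^rE^*)\to\cI^r/\cI^{r+1}$ are bijective. As the filtration by the
$\cI^r$ is finite in each degree, the morphism is an isomorphism.
\end{proof}

\section{Lie $n$-algebroids}

\subsection{Brackets and anchor}

\begin{defi}\label{DefAlg}
A \emph{split Lie $n$-algebroid} structure on $E=\oplus_{i=1}^nE_{-i}$ consists
of a bundle map $\rho:E_{-1}\to TM$, extended by zero to $E$, and graded
symmetric $\R$-multilinear brackets $\ell_r$ of degree $1$ on $\zG(E)$,
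$1\le r\le n+1$, with the following properties.
\begin{itemize}
\item[\rm(L)] For $r\ne2$, the bracket $\ell_r$ is $\Ci(M)$-multilinear. For
all $Y,Z\in\zG(E)$ and $f\in\Ci(M)$,
$$\ell_2(Y,fZ)=f\ell_2(Y,Z)+(\rho(Y)f)Z\;.$$
\item[\rm(J)] For all $t\ge1$ and all homogeneous $X_1,\dots,X_t\in\zG(E)$,
$$\sum_{I\sqcup J=T}\ze(I,J)\,\ell\big[\ell[X_I],X_J\big]=0\;.$$
\end{itemize}
\end{defi}

Brackets of arity $0$ or greater than $n+1$ vanish for degree reasons. A family
of brackets is thus just a polynomial map $\ell:\zG(E)\to\zG(E)$ of degree $1$.
By (\ref{CoefDer}),
\begin{equation}\label{Jac}
\text{(J)}\quad\Longleftrightarrow\quad\p\ell=0\;.
\end{equation}

\begin{rem}
This is the symmetric form of the definition, called an antialgebroid in
\cite{BP13}, with the Leibniz rule written as in the proof of Theorem~2 there.
The antisymmetric form \cite[Definition 4]{BP13} has brackets $\lambda_r$ of
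degree $2-r$ on the suspension $sE$. For completeness we check the usual
translation. Put $x_a=sX_a$, so that $|x_a|=|X_a|+1$, and
$$s\,\ell[X_T]=\nu(x_T)\,\lambda[x_T]\;,\qquad
\nu(x_1,\dots,x_t)=(-1)^{\sum_a(t-a)|x_a|}\;.$$
Let $\chi$ be the signature times the Koszul sign for the $x_a$. Exchanging
neighbours $x,y$ multiplies $\nu$ by $(-1)^{|x|+|y|}$. Hence
$\ze(\sigma)\nu(x_\sigma)=\chi(\sigma)\nu(x_T)$ for every permutation $\sigma$,
and $\ell$ is symmetric exactly when $\lambda$ is antisymmetric. Since
$\lambda_r$ has degree $2-r$, we also have
$\nu(x_I)\,\nu(\lambda[x_I],x_J)=(-1)^{\#I\,\#J}\nu(x_I,x_J)$. The suspension
of the sum in (J) is therefore
$$\nu(x_T)\sum_{I\sqcup J=T}(-1)^{\#I\,\#J}\chi(I,J)\,
\lambda\big[\lambda[x_I],x_J\big]\;,$$
which is, up to the factor $\nu(x_T)$, the Jacobi sum of
\cite[Definition 4]{BP13}. Rule (L) keeps its form, as $\nu(x,y)=1$ for
$|x|=0$.
\end{rem}

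\subsection{Comparison of objects}

Let $(\ell,\rho)$ be brackets and an anchor, not yet subject to (L) or (J). The
anchor is a linear map $\zG(E)\to\Vect(M)$ of degree $1$. Its value at a point
has the form $\rho(X)=\sum_av_ab_a$, with vector fields $v_a$ and $|b_a|=1$, and
acts on $\Ci(M)\otimes B$ as a derivation of degree $1$. For $p\in\cP_E$, put
$(\rho\cdot p)(X)=\rho(X)\,p(X)$ and
\begin{equation}\label{DefQ}
Qp=\p p-\rho\cdot p\;.
\end{equation}
Both terms are derivations of $\cP_E$ of degree $1$, hence so is $Q$. For
$f\in\Ci(M)$ and homogeneous $\alpha\in\zG(E^*)$, we have
\begin{equation}\label{QGen}
Qf=-\rho\cdot f\;,\qquad
Q\alpha=(-1)^{|\alpha|}\alpha\circ\ell-\rho\cdot\alpha\;.
\end{equation}
Evaluation at the generic point gives
\begin{equation}\label{CE}
(-1)^{|p|}(Qp)[X_T]=\sum_{I\sqcup J=T}\ze(I,J)\,p\big[\ell[X_I],X_J\big]
-\sum_{i\in T}\ze(i,T\setminus i)\,\rho(X_i)\,p[X_{T\setminus i}]\;,
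\end{equation}
since $\tau_i\tau_J=(-1)^{|p|}\tau_J\tau_i$ whenever $\rho(X_i)p[X_J]\ne0$. This
is the Chevalley--Eilenberg operator of \cite[Definition 5]{BP13}.

\begin{theo}\label{ThObj}
The assignment $(\ell,\rho)\mapsto Q|_{\cA_E}$ is a bijection from the split
Lie $n$-algebroid structures on $E$ to the derivations of $\cA_E$ of degree $1$
and square zero.
\end{theo}

\begin{proof}
\emph{Step 1: $Q$ preserves $\cA_E$ if and only if {\rm(L)} holds.}
Since $Qf\in\cA_E$, the question is whether every $Q\alpha$ has
$\Ci(M)$-multilinear coefficients. For $r\ne2$, its coefficient is
$(-1)^{|\alpha|}\alpha\circ\ell_r$. For $r=2$, Equation (\ref{CE}) gives
$$(Q\alpha)[Y,fZ]-f\,(Q\alpha)[Y,Z]=(-1)^{|\alpha|}
\alpha\big(\ell_2(Y,fZ)-f\ell_2(Y,Z)-(\rho(Y)f)Z\big)\;.$$
The claim follows, because the $\alpha$ separate sections.

\medskip
\emph{Step 2: every derivation $D$ of $\cA_E$ of degree $1$ is $Q|_{\cA_E}$ for
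exactly one pair $(\ell,\rho)$.}
We must solve (\ref{QGen}) with $D$ in place of $Q$. The first equation reads
$\rho(Y)f=-(Df)(Y)$ and defines a unique anchor. The map
$\alpha\mapsto D\alpha+\rho\cdot\alpha\in\cP_E$ is then $\Ci(M)$-linear, being
the restriction of a derivation that vanishes on $\Ci(M)$. By (F1), there is a
unique section $\ell[X_T]$ such that
$$\alpha(\ell[X_T])=(-1)^{|\alpha|}(D\alpha+\rho\cdot\alpha)[X_T]
\qquad\text{for all homogeneous }\alpha\;.$$
The right-hand side shows that these brackets are multilinear, graded symmetric
and of degree $1$. Now $Q$ and $D$ agree on generators, hence on $\cA_E$. By
Step 1, the pair satisfies (L).

\medskip
\emph{Step 3: under {\rm(L)}, $Q^2$ vanishes on $\cA_E$ if and only if
$\p\ell=0$.}
By (\ref{Rules}), we have
$\p(\rho\cdot p)=-(\rho\circ\ell)\cdot p-\rho\cdot\p p$. Therefore
$$Q^2p=\p^2p+\kappa\cdot p\;,\qquad\text{where}\quad
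\kappa(X)=\rho(\ell(X))+\rho(X)^2\;.$$
Here $\kappa(X)\in\Vect(M)\otimes B$, because
$\rho(X)^2=\sum_{a<a'}[v_a,v_{a'}]\,b_ab_{a'}$. On generators,
\begin{equation}\label{Square}
Q^2f=\kappa\cdot f\;,\qquad Q^2\alpha=\alpha\circ\p\ell+\kappa\cdot\alpha\;.
\end{equation}
As $Q^2$ is a derivation, it vanishes on $\cA_E$ if and only if $\kappa=0$ and
$\p\ell=0$. It remains to show that $\p\ell=0$ implies $\kappa=0$.

Fix a point $X$ and $x\in M$. Since $\kappa\cdot f=Q^2f\in\cA_E$ for all $f$,
the vector $\kappa(X)_x\in T_xM\otimes B$ depends only on $X_x$. If $E_x=0$, it
equals $\kappa(0)_x=0$. Otherwise, choose homogeneous $Y$ and $\alpha$ with
$\alpha(Y)(x)=1$, and adjoin to $B$ a variable $\tau$ of degree $-|Y|$. If
$f(x)=0$, the point $X'=X+fY\tau$ satisfies $X'_x=X_x$. Since
$\kappa\cdot\alpha=Q^2\alpha\in\cA_E$, we get
$$0=(\kappa\cdot\alpha)(X')_x-(\kappa\cdot\alpha)(X)_x
=\kappa(X)_x\big(f\alpha(Y)\big)\,\tau=\big(\kappa(X)_xf\big)\,\tau\;.$$
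Thus $\kappa(X)_x$ kills every function vanishing at $x$, and so is zero. In
view of (\ref{Jac}), the theorem is proved.
\end{proof}

\begin{rem}
The derived bracket formula of \cite{BP13}, which we have not used, follows
from (\ref{QGen}). Let $i_Y$ be the $\Ci(M)$-linear derivation of $\cA_E$ with
$i_Y\alpha=(-1)^{|Y|}\alpha(Y)$, and let $\pi:\cA_E\to\Ci(M)$ be the
projection. For a point $X$, the automorphism $e^{i_X}$ of $\cA_E\otimes B$ is
the translation $\alpha\mapsto\alpha+\alpha(X)$, so $\pi e^{i_X}$ is evaluation
at $X$. Hence
$$\pi\,e^{i_X}Q\,e^{-i_X}\alpha=(Q\alpha)(X)+\rho(X)\alpha(X)
=i_{\ell(X)}\alpha\;.$$
Comparing coefficients gives
$i_{\ell_r(X_1,\dots,X_r)}\alpha
=(-1)^r\,\pi\,[\dots[Q,i_{X_1}],\dots,i_{X_r}]\,\alpha$.
\end{rem}

\section{Lie $n$-algebroid morphisms}

\subsection{Morphisms over an arbitrary base map}

Let $(E,\ell,\rho_E)$ and $(F,m,\rho_F)$ be split Lie $n$-algebroids over $M$
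and $N$, with differentials $Q_E$ and $Q_F$. The symbol $\p$ still denotes the
derivative along $\ell$.

A \emph{polynomial bundle map} from $E$ to $F$ is a smooth map $\psi:M\to N$
together with bundle maps $\phi_r:\odot^rE\to F$ of degree $0$ over $\psi$,
$1\le r\le n$. Other arities are excluded by degree. By (F1), the family
$(\phi_r)$ is the same as a polynomial map $\phi:\zG(E)\to\zG(\psi^*F)$ of
degree $0$ with $\Ci(M)$-multilinear coefficients.

Let $X_1,\dots,X_t\in\zG(E)$ be homogeneous. By (F2), there are finite
\emph{decompositions}
\begin{equation}\label{Dec}
\phi[X_I]=\sum_jf^I_j\;\xi^I_j\circ\psi\qquad(I\subset T)\;,
\end{equation}
with $f^I_j\in\Ci(M)$ and with $\xi^I_j\in\zG(F)$ of degree
$\sum_{i\in I}|X_i|$. For $I=\emptyset$ we take the empty sum. The next
definition is \cite[Definition 6]{BP13}, with shuffles written as ordered
partitions.

\begin{defi}\label{DefMor}
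A polynomial bundle map is a \emph{morphism of Lie $n$-algebroids} if
\begin{equation}\label{MorA}
\rho_F\circ\phi_1=T\psi\circ\rho_E
\end{equation}
and if, for $1\le t\le n+1$ and all homogeneous $X_1,\dots,X_t$ with
decompositions {\rm(\ref{Dec})},
\begin{multline}\label{MorB}
\sum_{I\sqcup J=T}\ze(I,J)\,\phi\big[\ell[X_I],X_J\big]
-\sum_{i,j}\ze(i,T\setminus i)\,\big(\rho_E(X_i)f_j^{T\setminus i}\big)\,
\xi_j^{T\setminus i}\circ\psi\\
=\sum_{r=1}^t\frac1{r!}\sum_{I_1\sqcup\dots\sqcup I_r=T}\ \sum_{j_1,\dots,j_r}
\ze(I_1,\dots,I_r)\,f^{I_1}_{j_1}\cdots f^{I_r}_{j_r}\;
m_r\big(\xi^{I_1}_{j_1},\dots,\xi^{I_r}_{j_r}\big)\circ\psi\;.
\end{multline}
\end{defi}

\subsection{Comparison of morphisms}

Below, $g\in\Ci(N)$, and $\beta\in\zG(F^*)$ is homogeneous. We let $\beta$ act
fibrewise on $\zG(\psi^*F)$ as well as on $\zG(F)$.

\begin{prop}\label{PropMor}
The formulas $\Phi g=g\circ\psi$ and $\Phi\beta=\beta\circ\phi$ define a
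bijection between polynomial bundle maps $(\psi,\phi)$ and morphisms of graded
algebras $\Phi:\cA_F\to\cA_E$.
\end{prop}

\begin{proof}
The algebra $\cA_F$ is the graded symmetric algebra of the $\Ci(N)$-module
$\zG(F^*)$. So $\Phi$ amounts to an algebra morphism $\Ci(N)\to\Ci(M)$ and a
$\Ci(N)$-linear map $\zG(F^*)\to\cA_E$ of degree $0$. By (F3), the first is a
map $\psi$. By (F2), the second is a map $\phi$, through
$\beta(\phi[X_T])=(\Phi\beta)[X_T]$.
\end{proof}

\begin{theo}\label{ThMor}
A polynomial bundle map is a morphism of Lie $n$-algebroids if and only if
$Q_E\Phi=\Phi Q_F$. Thus the morphisms from $E$ to $F$ are in bijection with
the morphisms of differential graded algebras $(\cA_F,Q_F)\to(\cA_E,Q_E)$.
Moreover, under {\rm(\ref{MorA})}, Condition {\rm(\ref{MorB})} does not depend
on the decompositions.
\end{theo}

The brackets $m_r$ cannot be applied to sections of $\psi^*F$. We therefore
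lift $\phi(X)$ to a point of $\zG(F)$, by moving the functions on $M$ into the
algebra of coefficients.

\begin{proof}
The map $\Delta=Q_E\Phi-\Phi Q_F$ is a derivation along $\Phi$. It therefore
vanishes if and only if all $\Delta g$ and all $\Delta\beta$ vanish.

\medskip
\emph{Step 1: lifts.}
Let $X\in\zG(E)\otimes B$ be a point and put $C=\Ci(M)\otimes B$. A bar denotes
composition of the first factor with $\psi$:
$$\Ci(N)\otimes C\to C,\quad\ol{gc}=(g\circ\psi)c\;;\qquad
\zG(F)\otimes C\to\zG(\psi^*F)\otimes B,\quad\ol{\xi c}=(\xi\circ\psi)c\;.$$
The second map is onto by (F2). Let $U\in\zG(F)\otimes C$ be any point with
$\ol U=\phi(X)$. Then
\begin{equation}\label{Lift}
(\Phi\omega)(X)=\ol{\omega(U)}\qquad\text{for all }\omega\in\cA_F\;,
\end{equation}
since both sides are algebra morphisms in $\omega$ and agree on generators.

\medskip
\emph{Step 2: the anchor condition.}
By (\ref{QGen}) and (\ref{Lift}),
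$$(\Delta g)(X)=\ol{\rho_F(U)g}-\rho_E(X)(g\circ\psi)
=dg\big((\rho_F\circ\phi_1-T\psi\circ\rho_E)(X)\big)\;.$$
Here we used that $\phi_r$, $r\ge2$, takes values in degrees $\le-2$, where
$\rho_F$ is zero. So all $\Delta g$ vanish if and only if (\ref{MorA}) holds. We
assume this from now on.

\medskip
\emph{Step 3: the chain rule.}
Let $\delta$ denote the action of the derivation $\rho_E(X)$ on the factor $C$:
$$\delta(gc)=g\,(\rho_E(X)c)\;,\qquad
\delta(\xi c)=(-1)^{|\xi|}\,\xi\,(\rho_E(X)c)\;.$$
For every $h\in\Ci(N)\otimes C$, we have
\begin{equation}\label{Chain}
\rho_E(X)\,\ol h=\ol{\rho_F(U)h}+\ol{\delta h}\;.
\end{equation}
Indeed, for $h=gc$, this is the product rule combined with $(\Delta g)(X)=0$.
Now take $h=\beta(U)$, for which $\ol h=(\Phi\beta)(X)$ and
$\delta h=(-1)^{|\beta|}\beta(\delta U)$. Equations (\ref{Rules}),
(\ref{DefQ}), (\ref{QGen}) and (\ref{Lift}) give
\begin{align*}
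(Q_E\Phi\beta)(X)&=(-1)^{|\beta|}\beta\big((\p\phi)(X)\big)-\rho_E(X)\,\ol h\;,\\
(\Phi Q_F\beta)(X)&=(-1)^{|\beta|}\beta\big(\,\ol{m(U)}\,\big)-\ol{\rho_F(U)h}\;.
\end{align*}
Subtracting and using (\ref{Chain}), we obtain
\begin{equation}\label{Key}
(\Delta\beta)(X)=(-1)^{|\beta|}\,
\beta\Big((\p\phi)(X)-\ol{\delta U}-\ol{m(U)}\Big)\;.
\end{equation}

\medskip
\emph{Step 4: the coefficient of $\tau_T$.}
Let $X$ be the generic point of $X_1,\dots,X_t$ and choose any decompositions
(\ref{Dec}). By Lemma~\ref{LemPol}, we may take
$$U=\sum_{I,j}\xi^I_j\otimes f^I_j\tau_I\;.$$
The variable $\tau_i$ is odd whenever $\rho_E(X_i)\ne0$, so the sign in the
definition of $\delta$ is absorbed by moving $\tau_i$ past $\tau_I$. With
(\ref{NoSign}), this gives
\begin{align*}
\delta U&=\sum_{i,I,j}\xi^I_j\otimes\big(\rho_E(X_i)f^I_j\big)\,\tau_I\tau_i\;,\\
m(U)&=\sum_r\frac1{r!}\sum_{I_1,\dots,I_r}\ \sum_{j_1,\dots,j_r}
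m_r\big(\xi^{I_1}_{j_1},\dots,\xi^{I_r}_{j_r}\big)\otimes
f^{I_1}_{j_1}\cdots f^{I_r}_{j_r}\,\tau_{I_r}\cdots\tau_{I_1}\;.
\end{align*}
By (\ref{CoefDer}) and (\ref{Koszul}), the coefficients of $\tau_T$ in
$(\p\phi)(X)$, $\ol{\delta U}$ and $\ol{m(U)}$ are, in this order, the three
sums in (\ref{MorB}). Let $S$ be the left-hand side of (\ref{MorB}) minus its
right-hand side. Then (\ref{Key}) yields
$$(\Delta\beta)[X_T]=(-1)^{|\beta|}\,\beta(S)\;.$$
The $\beta$ separate the sections of $\psi^*F$, so $S$ is independent of the
decompositions. Finally, $\Delta\beta$ has degree between $2$ and $n+1$, so its
only possibly nonzero coefficients have arity $1\le t\le n+1$. Hence all
$\Delta\beta$ vanish if and only if (\ref{MorB}) holds. The bijection follows
from Proposition~\ref{PropMor}.
\end{proof}

\subsection{Base-preserving morphisms and equivalence of categories}

\begin{cor}\label{CorBase}
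A polynomial bundle map over $\psi=\mathrm{id}_M$ is a morphism of Lie
$n$-algebroids if and only if $\rho_F\circ\phi_1=\rho_E$ and
$\phi:\zG(E)\to\zG(F)$ is a Lie infinity morphism, that is,
$\p\phi=m\circ\phi$. In particular, over a one-point base, the morphisms are
those of Lie infinity algebras.
\end{cor}

\begin{proof}
In (\ref{Dec}), choose a single term, with $f^I=1$ and $\xi^I=\phi[X_I]$. The
second sum of (\ref{MorB}) vanishes, and what remains is
$(\p\phi)[X_T]=(m\circ\phi)[X_T]$.
\end{proof}

\begin{cor}\label{CorEq}
Split Lie $n$-algebroids and their morphisms, composed as fibrewise polynomial
maps, form a category equivalent to that of NQ-manifolds of degree $n$.
\end{cor}

\begin{proof}
On each fibre, $\Phi$ is the pullback of polynomial functions by $\phi$. The
bijection of Proposition~\ref{PropMor} thus respects composition, and by
Theorem~\ref{ThMor} morphisms of Lie $n$-algebroids are closed under
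composition.

Passing to sheaves changes nothing. Bump functions show that derivations
localize and that a morphism of structure sheaves is determined by its action
on global sections. Conversely, every $\Phi$ comes from a morphism of sheaves,
since polynomial bundle maps restrict to open sets. So
$(E,\ell,\rho)\mapsto(E,Q)$ is a functor. It is fully faithful by
Theorem~\ref{ThMor}, and essentially surjective by Proposition~\ref{PropSplit}
and Theorem~\ref{ThObj}.
\end{proof}

\end{document}
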